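# Jacobi-Coordinate Block Encodings for No-Core Nuclear Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct quantum circuits for no-core shell-model Hamiltonians that read the nuclear force in Jacobi coordinates and transform it to the laboratory frame coherently. For a given nucleus and $N_q$ single-particle states, one block encoding takes $\tilde O(N_q^{1/2})$ T gates with two-nucleon (NN) forces and $\tilde O(N_q^{3/2})$ with three-nucleon (3N) forces. The force may be an arbitrary table of Jacobi matrix elements, and we prove that both exponents are optimal. For short-range forces together with the Coulomb interaction, a complete quantum phase estimation (QPE) at fixed energy accuracy has the same exponents, compared with the fitted values 6.4 and 9.9 of Yoshida *et al.* An operator inequality based on the Pauli principle makes the normalization of short-range forces linear in the nucleon number $A$. QPE to accuracy $\Delta E$ with such forces then costs $\tilde O(AN_q^{3/2}/\Delta E)$ at every filling. For the largest NN and NN+3N spaces in the QPE benchmark of Yoshida *et al.*, explicit gate counts lower the cost of one walk step by five orders of magnitude.

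## I. Introduction

The cost of fault-tolerant energy estimation depends strongly on how the Hamiltonian is presented to the quantum computer. In quantum chemistry, first quantization and compressed representations of the Coulomb interaction have reduced this cost substantially [1–3]. In nuclear physics, comparable methods have been developed mainly for forces defined on a spatial lattice [4–6].

Much of ab initio nuclear structure uses a harmonic-oscillator basis instead. The forces are often softened by a renormalization-group evolution and are then known only as tables. Yoshida, Baroni, Miyagi, and Rrapaj [7] benchmarked these Hamiltonians in the Jordan–Wigner encoding. Their cheaper form of QPE, qubitization, has T counts that grow as $N_q^{6.4}$ for no-core NN and $N_q^{9.9}$ for NN+3N Hamiltonians. Benstead *et al.* [8] used lookups whose cost is the square root of the number of laboratory-frame matrix elements. They concluded that no-core calculations need more specialized methods.

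Classical codes generate those matrix elements from much smaller Jacobi tables by the Talmi–Moshinsky transformation [9–11]. Here we apply that transformation to the quantum state, so that only the Jacobi tables are loaded. The interaction and the model space are unchanged. Our results are the following.

- A block encoding of any Galilean- and rotation-invariant $k$-nucleon force, $k=2,3$, with $\tilde O(A+N_q^{k-3/2})$ T gates (Sec. IV A).
- A matching lower bound $\Omega(N_q^{k-3/2})$ (Sec. IV B). Without these symmetries, even two-body Hamiltonians require $\Omega(N_q^2)$ T gates in unitary circuits [12].
- A normalization linear in $A$ for nonlocal short-range forces (Sec. IV C).
- Bounds for the complete QPE circuit, and explicit walk costs for two benchmark spaces of Ref. [7] (Sec. V).

Several ingredients are known. We select particles by controlled swaps as in Ref. [2]. We encode each matrix block with the Frobenius-norm construction of Refs. [13,14]. Our oscillator transformations move one quantum at a time, in the manner of the Schur transform [15]. Polylogarithmic circuits for related transformations are now available [16,17], but our bounds do not need them. Jacobi coordinates of the whole nucleus have also been suggested as quantum registers [18]; we use them only for the nucleons that interact.

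Section II specifies the Hamiltonians and Sec. III the cost model. Section IV presents the block encodings, Sec. V the resource estimates, and Sec. VI the limitations. Appendices A–D contain the proofs, and Appendix E gives the explicit gate counts.

## II. Hamiltonians, Jacobi matrix elements, and encoding

### A. No-core Hamiltonians

The model space contains the oscillator orbitals with $2n+l\le e_{\max}$, so that $N_q=4\binom{e_{\max}+3}{3}$. Let $P$ project each of the $A$ nucleons onto this space. On antisymmetric states,

$$
H=\hat V_1+\hat V_2+\hat V_3,\qquad
\hat V_k=P\sum_{i_1<\dots<i_k}V_k(i_1,\dots,i_k)\,P, \tag{1}
$$

where $V_1=p^2/2m$. This is the $A$-nucleon sector of the no-core Hamiltonians of Ref. [7], which use $E_{3\max}=3e_{\max}$, before their screening of small coefficients.

The forces $V_2$ and $V_3$ act trivially on the center of mass of the nucleons involved. They conserve angular momentum, parity, and charge, and are invariant under time reversal. We take them to vanish off the antisymmetric subspace, which does not change $H$. We assume no locality, separability, or low rank.

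### B. Jacobi matrix elements

Let $\mathbf b_i$ be the oscillator annihilation operators of nucleon $i$. Starting from $\mathbf c_1=\mathbf b_1$, define

$$
\mathbf c_{a+1}=\frac{\sqrt a\,\mathbf c_a+\mathbf b_{a+1}}{\sqrt{a+1}},\qquad
\boldsymbol\xi_a=\frac{\mathbf c_a-\sqrt a\,\mathbf b_{a+1}}{\sqrt{a+1}},\qquad
N_a=\boldsymbol\xi_a^\dagger\cdot\boldsymbol\xi_a. \tag{2}
$$

For $k$ nucleons, $\mathbf c_k$ is the center-of-mass mode and $\boldsymbol\xi_1,\dots,\boldsymbol\xi_{k-1}$ are the intrinsic modes. We write the coupled intrinsic states as $|\gamma,x,M_J\rangle$. The channel is $\gamma=(J,\pi,T_z)$, and $x$ collects the other quantum numbers. The symmetries give

$$
V_k=1_{\rm cm}\otimes\bigoplus_\gamma V^\gamma\otimes 1_{M_J}, \tag{3}
$$

with real symmetric matrices $V^\gamma$.

Only states with at most $E_k=ke_{\max}=O(N_q^{1/3})$ quanta enter Eq. (1). We restrict $V^\gamma$ to them and call its dimension $d_\gamma$. There are $O(E_k)$ channels. For $k=2$, the only label in $x$ with a growing range is the radial quantum number, so $d_\gamma=O(E_2)$. For $k=3$, the labels $n_1,l_1,n_2,l_2$ give $d_\gamma=O(E_3^4)$. Hence

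$$
\sum_\gamma d_\gamma^2=O(N_q^{2k-3}). \tag{4}
$$

We measure the strength of a force by two Frobenius norms,

$$
f_k=\max_\gamma\|V^\gamma\|_F,\qquad
g_k=\max_\gamma\|\Omega V^\gamma\Omega\|_F, \tag{5}
$$

where

$$
\Omega=\prod_{a=1}^{k-1}w(N_a)^{1/2},\qquad w(N)=\binom{N+4}{4}.
$$

Note that $f_k\le g_k$. We call a force *short-range* if $g_k$ remains bounded as $e_{\max}\to\infty$. This holds for any force stored in a fixed finite Jacobi basis. It also holds when the intrinsic momentum-space kernel is a Schwartz function, since its oscillator matrix elements then decay faster than any power.

For a force that is merely bounded, $\|V^\gamma\|_F\le\sqrt{d_\gamma}\,\|V_k\|$ gives

$$
f_2=O(N_q^{1/6})\|V_2\|,\qquad f_3=O(N_q^{2/3})\|V_3\|. \tag{6}
$$

The point Coulomb interaction can be included in $V_2$ or treated as a separate term.

### C. Encoding

Each nucleon has a register, or *slot*, of $O(\log N_q)$ qubits. It stores $(n_+,n_0,n_-,s_z,t_z)$, where $n_\mu$ counts oscillator quanta with angular-momentum projection $\mu$. The model space is $n_++n_0+n_-\le e_{\max}$. We write $\mathcal S_{a,j}$ for the swap of slots $a$ and $j$, with $\mathcal S_{a,a}=1$.

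## III. Cost model

### A. Scope and assumptions

As in Ref. [7], we count logical T gates and charge four for each measurement-assisted Toffoli gate. Clean ancillas are allowed. Nuclear state preparation and classical preprocessing are excluded. Given an eigenstate, one spectral sample must return its energy within $\Delta E$ with probability above $0.8$.

A block encoding of $X$ with normalization $\alpha$ is a unitary $U$ such that $\Pi U\Pi$ acts as $X/\alpha$ on antisymmetric states, up to an error $\epsilon$. Here $\Pi=|0\rangle\langle0|\otimes P$. The test for $P$ costs $\tilde O(A)$ gates and can be recorded in a flag qubit. The symbol $\tilde O$ omits powers of the logarithms of $N_q$, $1/\epsilon$, and energy ratios.

### B. Circuit primitives

We use four known results.

1. **Lookups** [1,19]. A table with $K$ entries of $b$ bits can be loaded with $\lceil K/\kappa\rceil+b(\kappa-1)$ Toffoli gates and erased with $\lceil K/\kappa'\rceil+\kappa'$, where $\kappa,\kappa'$ are powers of two. A rotation selected from $K$ tabulated angles therefore costs $\tilde O(\sqrt K)$ T gates and ancillas, and $\tilde O(K)$ gates in total.

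2. **Uniform amplification** [20]. Let $X=\Pi'U\Pi$ for projectors $\Pi,\Pi'$, and let $\eta>1$. With $O(\eta\log(\eta/\epsilon))$ calls to $U$, $U^\dagger$, and the projector tests, one can encode $X\,p(X^\dagger X)$ for a real polynomial $p$. This multiplies every singular value not exceeding $1/(2\eta)$ by $\eta$, with relative error at most $\epsilon$.

3. **Sparse simulation** [21]. A Hamiltonian with $O(1)$ nonzero entries per row, each of magnitude at most $h$, can be simulated for time $t$ with $\tilde O(1+h|t|)$ evaluations of its entries.

4. **Interaction picture** [22]. Suppose $B$ has a block encoding with normalization $\alpha$. Then $e^{-i(H_0+B)t}$ requires $\tilde O(1+\alpha|t|)$ calls to this encoding, to operations on its ancillas, and to controlled evolutions $e^{-iH_0s}$ with $|s|\le\min(|t|,1/\alpha)$.

## IV. Block encodings

### A. Coherent Jacobi transformation

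**Result 1.** *For $k=2,3$, the operator $\hat V_k$ has a self-inverse block encoding with normalization $\binom Ak f_k$. It uses $\tilde O(A+N_q^{k-3/2})$ T gates and qubits, and $\tilde O(A+N_q^{2k-3})$ gates in total.*

The circuit moves $k$ nucleons into the first $k$ slots and applies a unitary $G_k$ made of four steps.

- **(a)** Apply the two-mode rotations of Eq. (2).
- **(b)** Change each intrinsic mode from the labels $(n_+,n_0,n_-)$ to $(n,l,m)$.
- **(c)** Couple the angular momenta and isospins.
- **(d)** Convert the labels to $(\gamma,x)$ and load a column of $V^\gamma$ into a second register.

It then exchanges the two registers and reverses all steps. The center-of-mass labels and $M_J$ are spectators, so they enter neither the tables of the force nor the normalization. Appendix A gives the details.

### B. Optimality

**Result 2.** *Let $A=k\in\{2,3\}$ and $\delta>0$. There is a force of the form (3), with entries in $\{0,\pm\delta\}$ in an antisymmetrized Jacobi basis, such that every block encoding of $\hat V_k$ with absolute error at most $\delta/2$ needs $\Omega(N_q^{k-3/2})$ T gates. This holds for any normalization and any number of ancillas. For $k=3$ it also holds in the Jordan–Wigner encoding.*

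Intermediate measurements are allowed, provided that every measurement record implements the same unitary. The hard instances have $f_k\le\delta\,\mathrm{poly}(N_q)$. They require only inverse-polynomial relative precision, so Result 1 attains the bound up to logarithms. The proof is in Appendix B.

### C. Normalization linear in the nucleon number

The factor $\binom Ak$ counts all pairs or triples. However, a short-range force acts only between nucleons that are close in phase space, and the Pauli principle limits how many can be close.

Let $N_a^{(j)}=\mathcal S_{a+1,j}N_a\mathcal S_{a+1,j}$. This counts the quanta in the motion of nucleon $j$ relative to the first $a$ nucleons. We prove that, on states antisymmetric in slots $a+1,\dots,A$,

$$
\sum_{j>a}\frac1{w(N_a^{(j)})}\le16\left(\frac{a+1}{a}\right)^3\le128. \tag{7}
$$

The bound is independent of $A$ and $e_{\max}$. It allows us to select each interaction partner by a separate amplification with $\tilde O(\sqrt A)$ rounds, and then read the table of the force once.

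**Result 3.** *For $k=2,3$, the operator $\hat V_k$ has a block encoding with normalization $O(Ag_k)$ that uses $\tilde O(A^{3/2}+N_q^{k-3/2})$ T gates.*

Since $A\le N_q$, the T count for a 3N force remains $\tilde O(N_q^{3/2})$. Appendix C proves Eq. (7) and Result 3.

## V. Resource estimates

### A. Scaling of QPE at fixed energy accuracy

The norm of the kinetic energy grows with the basis, but its evolution is cheap to implement. Nested interaction pictures [22,23] let us query each term at a rate set by its own normalization.

**Result 4.** *Let $\Delta E$ be smaller than $\hbar\omega$ and the strengths of the forces present. One spectral sample of $H$ costs*

$$
T_{\rm QPE}=\tilde O\!\left(\frac{A\hbar\omega N_q^{1/3}+X_2+X_3+X_C}{\Delta E}\right) \tag{8}
$$

*T gates, where terms for absent forces are omitted and*

$$
X_k=\min\left\{A^kf_k\,(A+N_q^{k-3/2}),\;Ag_k\,(A^{3/2}+N_q^{k-3/2})\right\}.
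$$

*A separate point Coulomb term contributes $X_C=A^2v_CN_q^{1/6}(A+N_q^{1/3})$, where $v_C$ is the Coulomb energy at one relative oscillator length.*

Appendix D gives the proof. For a fixed nucleus with short-range and Coulomb forces, Eq. (8) is $\tilde O(N_q^{1/2}/\Delta E)$ for NN and $\tilde O(N_q^{3/2}/\Delta E)$ for NN+3N. For short-range NN+3N forces alone, it is $\tilde O(AN_q^{3/2}/\Delta E)$ for all $A\le N_q$. Table I compares the exponents.

**Table I.** Exponents of $N_q$ in the T count at fixed $A$ and $\Delta E$. The first row contains the finite-range fits of Ref. [7]. The second is our inference from those fits when the query exponent is halved by square-root lookups, as used in Ref. [8]. The last three rows are proved asymptotic bounds.

| Method | Query, NN | Query, NN+3N | QPE, NN | QPE, NN+3N |
|---|---|---|---|---|
| Pauli decomposition [7] | 3.7 | 6.1 | 6.4 | 9.9 |
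| With square-root lookups | 1.9 | 3.1 | 4.6 | 6.9 |
| This work, bounded forces and Coulomb | 1/2 | 3/2 | 2/3 | 13/6 |
| This work, short-range forces and Coulomb | 1/2 | 3/2 | 1/2 | 3/2 |
| Lower bound | 1/2 | 3/2 | — | — |

### B. Explicit counts for the benchmark spaces

For explicit counts we keep the qubitized QPE of Ref. [7] and replace only its walk operator. We use Result 1, include the Coulomb term in $V_2$, and take $V_3$ to be isospin invariant.

The kinetic energy is encoded by steps (b) and (d), with $l$ as the channel. It is nonnegative and bounded by the oscillator Hamiltonian, so the total normalization is

$$
\Lambda=Af_1+\binom A2f_2+\binom A3f_3,\qquad
f_1=\hbar\omega\left(e_{\max}+\tfrac32\right)\sqrt{\lfloor e_{\max}/2\rfloor+1}. \tag{9}
$$

The number of walk steps is $2^m-1$, with $m=\lceil\log_2(4\pi\Lambda/\Delta E)\rceil$.

Table II gives the costs derived in Appendix E. The step costs do not depend on the values of the matrix elements. Their rotation precision meets the circuit-error budget $10^{-3}$ of Ref. [7] for $m\le28$, and each further phase bit requires one more angle bit.

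**Table II.** Qubitized QPE at $\Delta E=100$ keV and $\hbar\omega=20$ MeV. Entries for Ref. [7] follow from its cost formulas and tabulated data. Our step costs are upper bounds for $A\le256$. The last two rows are illustrations for $^{16}$O that *assume* $f_2,f_3\le300$ MeV.

| | NN, $e_{\max}=9$, $N_q=880$ | NN+3N, $e_{\max}=4$, $N_q=140$ |
|---|---|---|
| T gates per step, Ref. [7] | $1.0\times10^{11}$ | $4.1\times10^{11}$ |
| T gates per step, this work | $6.0\times10^5+600A$ | $3.2\times10^6+600A$ |
| Normalization, Ref. [7] (MeV) | $2.06\times10^7$ | $2.23\times10^6$ |
| T gates per sample, Ref. [7] | $4.4\times10^{20}$ | $2.2\times10^{20}$ |
| Illustrative $\Lambda$ (MeV) | $4.4\times10^4$ | $2.1\times10^5$ |
| Illustrative T gates per sample | $5.1\times10^{12}$ | $1.1\times10^{14}$ |

We have not evaluated $f_2$ and $f_3$ for the interaction files of Ref. [7]. For scale, an $s$-wave contact force with a zero-energy bound state and a sharp momentum cutoff $\lambda$ has $f_2=\hbar^2\lambda^2/3m$. This is about 55 MeV at $\lambda=2\ \mathrm{fm}^{-1}$.

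Square-root lookups of the Pauli coefficients would give about $5\times10^6$ and $10^7$ T gates per step in these two spaces. Loading fermionic matrix elements as in Ref. [8] can lower these numbers further. At these sizes, our advantage over that method would therefore come mainly from the normalization. The advantage in step cost grows with the basis.

## VI. Discussion and outlook

The rapid growth of the laboratory-frame interaction need not carry over to the cost of a quantum calculation. The T count of a block encoding is set, up to logarithms, by the square root of the number of Jacobi matrix elements. For short-range forces, the same quantity controls the basis dependence of the whole QPE circuit.

### A. Scope and limitations

1. The results concern no-core Hamiltonians. Fitted valence-space interactions need not have the form (3).
2. Result 2 is a worst-case bound for one block encoding. It does not bound the cost of a complete QPE circuit or exclude cheaper circuits for a particular force.
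3. Result 3 has large constants and does not improve on Result 1 for known nuclei. Table II uses neither Result 3 nor the interaction picture.
4. The largest lookup in the NN+3N example uses about $2.5\times10^4$ clean ancillas, far more than the circuits of Ref. [7]. Smaller values of $\kappa$ trade these qubits for T gates.
5. All gate counts are evaluations of analytic formulas. No circuit was compiled or simulated.

### B. Extensions not included in the estimates

Evaluating Eq. (5) from the Jacobi files of a given interaction would make the last two rows of Table II unconditional. The 3N tables could also be shortened by using full antisymmetry, since our explicit count uses only that of one pair.

## Appendix A: Proof of Result 1

### 1. Oscillator transformations

For a state $\psi$ with exactly $N\ge1$ quanta in modes $b_\mu$, define

$$
\mathcal D\psi=N^{-1/2}\sum_\mu b_\mu\psi\otimes|\mu\rangle.
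$$

This is an isometry because $\sum_\mu b_\mu^\dagger b_\mu=N$. Applying it $N$ times converts $\psi$ to its symmetric tensor on $N$ small registers. A saved copy of $N$ determines which of $E_k$ rounds are active. It can be erased at the end of steps (a) and (b), which conserve $N$.

In the occupation basis, $\mathcal D$ prepares $\sum_\mu\sqrt{n_\mu/N}\,|\mu\rangle$ and decrements $n_\mu$. Reversible arithmetic does this with $\tilde O(1)$ gates. A linear transformation $u$ of the modes acts on the symmetric tensor as $u^{\otimes N}$. Expanding the state, applying $u$ to each register, and reversing the expansion therefore implements step (a) with $\tilde O(E_k)$ gates.

In the spherical basis, the standard reduced matrix elements of $\mathbf b$ give

$$
\mathcal D|N,l,m\rangle=\sum_{l'=l\pm1}\beta_{l'}\sum_\mu
\langle l',m-\mu;1,\mu|l,m\rangle\,|N-1,l',m-\mu\rangle|\mu\rangle,
$$

$$
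\beta_{l-1}^2=\frac{l(N+l+1)}{N(2l+1)},\qquad
\beta_{l+1}^2=\frac{(l+1)(N-l)}{N(2l+1)}.
$$

The signs are fixed by the radial phase convention. To implement this map:

1. Prepare a three-level register in $\sum_{l'}\beta_{l'}|l-l'\rangle$ and subtract its value from $l$.
2. Controlled on $(l',m)$, apply the Clebsch–Gordan matrix of size at most three that converts this register from $l-l'$ to $\mu$.
3. Subtract $\mu$ from $m$ and decrement $N$.

All amplitudes are signed square roots of explicit rational functions, so the cost is again $\tilde O(1)$. Expanding with the occupation-basis circuit and contracting with the spherical-basis circuit implements step (b) with $\tilde O(E_k)$ gates.

### 2. Angular-momentum coupling

For $k=2$, step (c) consists of orthogonal matrices of size at most four with explicit entries. It costs $\tilde O(1)$.

For $k=3$, we use a general construction. Consider a real orthogonal matrix on $K$ labels with diagonal blocks of size at most $d$. Convert each label to a position in a list in which every block is contiguous. Up to diagonal signs, each block is a product of at most $d$ alternating layers of nearest-neighbor rotations [24]. All blocks fit into $d+1$ common layers, the extra layer allowing for the parity of their starting positions.

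Each layer is a tabulated rotation of the last position bit, followed by a shift of the position by $\pm1$. A final relabeling applies the signs. The cost is $\tilde O(K+d\sqrt K)$ T gates and $\tilde O(dK)$ gates in total.

The largest coupling is $(l_1m_1,l_2m_2)\to(l_1l_2LM_L)$, for which $K=O(E_3^4)$ and $d=O(E_3)$. Step (c) thus costs $\tilde O(E_3^4)=\tilde O(N_q^{4/3})$ T gates.

### 3. Channel matrices

Converting the coupled labels to $(\gamma,x)$ takes two lookups. Using the raw labels as addresses, these have $O(E_2^3)$ entries for $k=2$ and $O(E_3^6)$ for $k=3$.

Let $\nu_x$ be the norm of column $x$ of $V^\gamma$, and put

$$
|u_x\rangle=\sum_y\frac{V^\gamma_{yx}}{\nu_x}|y\rangle,\qquad
|v\rangle=\sum_y\frac{\nu_y}{\|V^\gamma\|_F}|y\rangle.
$$

If a denominator vanishes, use any unit vector in the channel. With a selector qubit and a flag qubit, step (d) prepares

$$
|\Phi_x\rangle=\frac{|0\rangle|x\rangle|u_x\rangle+|1\rangle|x\rangle|v\rangle}{\sqrt2}\otimes|0\rangle.
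$$

We prepare the register $y$ one bit at a time. Each bit needs one rotation, addressed by $\gamma$, $x$, the selector, and the earlier bits. By Eq. (4), the cost is $\tilde O(N_q^{k-3/2})$ T gates.

Let $R_\gamma$ be a reflection of the flag qubit with $\langle0|R_\gamma|0\rangle=\|V^\gamma\|_F/f_k$. Let $Z_k$ flip the selector, swap $x$ and $y$, and apply $R_\gamma$. Then $Z_k^2=1$, and

$$
\langle\Phi_{x'}|Z_k|\Phi_x\rangle
=\frac{\|V^\gamma\|_F}{2f_k}
\big(\langle x'|v\rangle\langle u_{x'}|x\rangle+\langle x'|u_x\rangle\langle v|x\rangle\big)
=\frac{V^\gamma_{x'x}}{f_k}. \tag{A1}
$$

Thus $G_k^\dagger Z_kG_k$ encodes $V_k/f_k$ between any two states with at most $E_k$ quanta in the first $k$ slots. The action of $G_k$ on other states does not enter these matrix elements.

### 4. Sum over nucleons

For $a=1,\dots,k$, prepare a uniform index $j_a\in\{a,\dots,A\}$ and apply $\mathcal S_{a,j_a}$. This costs $\tilde O(A)$ gates and selects every ordered $k$-tuple with equal weight. Conjugating $G_k^\dagger Z_kG_k$ by this operation gives a self-inverse encoding of $\hat V_k/[\binom Akf_k]$. Adding the costs above proves Result 1. ∎

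## Appendix B: Proof of Result 2

We adapt the circuit-counting method of Refs. [12,19,25,26].

Consider the totally antisymmetric intrinsic states with at most $e_{\max}$ quanta, and let $d'_\gamma$ be their multiplicities. Assigning $k$ distinct spin–isospin states to the nucleons and antisymmetrizing is injective on spatial functions. Hence

$$
\sum_\gamma(2J+1)d'_\gamma\ge\binom{e_{\max}+3k-3}{3k-3}.
$$

Since $\sum_\gamma(2J+1)^2=O(e_{\max}^3)$, the Cauchy–Schwarz inequality gives $\sum_\gamma d_\gamma'^2=\Omega(e_{\max}^{6k-9})$. The sum $\sum_\gamma d'_\gamma=O(e_{\max}^{3k-4})$ is of lower order. The number of independent off-diagonal entries is therefore

$$
K=\sum_\gamma\binom{d'_\gamma}{2}=\Omega(N_q^{2k-3}).
$$

Set the first of these entries to $+\delta$, the others to $\pm\delta$, and all remaining entries to zero. This gives $2^{K-1}$ admissible forces. With the center of mass in its ground state, all the states involved lie in the model space. Each chosen entry is thus a matrix element of $\hat V_k$.

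Suppose a scalar multiple of an encoded block $X$ is within $\delta/2$ of $\hat V_k$. Each chosen entry is then reproduced with a phase error of at most $30^\circ$. The ratio of that entry of $X$ to the first one consequently has a real part of the correct sign. Different forces therefore require blocks that are not proportional.

Now take a circuit on $n$ system qubits with at most $t$ T gates, and fix a measurement record of nonzero probability. Replace each T gate by a CNOT onto a fresh $|0\rangle$, followed by contraction of that qubit with $\langle0|+e^{i\pi/4}\langle1|$. Apply the circuit to half of a maximally entangled state.

Before these contractions, all operations are Clifford gates or computational-basis projections. The vectorized block is therefore proportional to a fixed linear image of a stabilizer state on $r=2n+t$ qubits, whatever the number of ancillas. There are

$$
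2^r\prod_{j=1}^r(2^j+1)\le2^{3r^2}
$$

such states. It follows that some force requires $t\ge\sqrt{(K-1)/3}-2n$.

In our encoding $n=O(\log N_q)$. In the Jordan–Wigner encoding $n=N_q$, which is of lower order when $k=3$. ∎

## Appendix C: Pauli bound and proof of Result 3

### 1. The operator inequality

Fix $0<x<1$. For a three-dimensional mode $\mathbf c$ with displacement operator $D(z)$, $z\in\mathbb C^3$, let

$$
\rho_{\mathbf c}(z)=D(z)\,x^{\mathbf c^\dagger\cdot\mathbf c}D(z)^\dagger\ge0.
$$

With $d\mu=d^6z/\pi^3$, the identity $\int d\mu\,D(z)XD(z)^\dagger=\operatorname{Tr}X$ gives

$$
\int d\mu\,\rho_{\mathbf c}(\sqrt a\,z)=a^{-3}(1-x)^{-3}. \tag{C1}
$$

By Eq. (2), displacing $\mathbf c_a$ by $\sqrt a\,z$ and $\mathbf b_{a+1}$ by $z$ leaves $\boldsymbol\xi_a$ fixed and displaces $\mathbf c_{a+1}$ by $\sqrt{a+1}\,z$. The transformation (2) also preserves the total number of quanta. Therefore

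$$
\rho_{\mathbf c_a}(\sqrt a\,z)\,\rho_{\mathbf b_{a+1}}(z)=x^{N_a}\rho_{\mathbf c_{a+1}}(\sqrt{a+1}\,z).
$$

Integrate over $z$, replace nucleon $a+1$ by $j$, and sum over $j$:

$$
\sum_{j>a}x^{N_a^{(j)}}=(a+1)^3(1-x)^3\int d\mu\,\rho_{\mathbf c_a}(\sqrt a\,z)\sum_{j>a}\rho_{\mathbf b_j}(z).
$$

On antisymmetric states, the sum of a positive one-body operator over particles is at most its trace. Including spin and isospin, this trace is $4(1-x)^{-3}$. The remaining factor is positive and acts on other slots. A second use of Eq. (C1) gives

$$
\sum_{j>a}x^{N_a^{(j)}}\le4\left(\frac{a+1}{a}\right)^3(1-x)^{-3}.
$$

Finally, multiply by $4(1-x)^3$ and integrate over $x$. Since $4\int_0^1x^N(1-x)^3dx=1/w(N)$, this proves Eq. (7).

### 2. The circuit

Let $P_a$ require at most $ae_{\max}$ quanta in the first $a$ slots together, and at most $e_{\max}$ in each other slot. Let $\mathcal A_a$ be the part of its range that is antisymmetric in slots $a+1,\dots,A$. For $1\le a<k$, define

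$$
F_0=A^{-1/2}\sum_j|j\rangle\otimes\mathcal S_{1,j}P,\qquad
F_a=\sum_{j>a}|j\rangle\otimes w(N_a)^{-1/2}\mathcal S_{a+1,j}P_a.
$$

The operator $N_a$ conserves the total number of quanta in the first $a+1$ slots. Each component of $F_a$ therefore maps $\mathcal A_a$ into $\mathcal A_{a+1}$. Moreover, $N_a$ commutes with all later swaps. For $F=F_{k-1}\cdots F_0$, the weights cancel and

$$
F^\dagger\,\Omega V_k\Omega\,F=\frac{k!}{A}\hat V_k. \tag{C2}
$$

To encode $F_a/\sqrt{A-a}$, prepare the index $j$ and apply the swap. Then compute $N_a$ using step (a), rotate a flag to amplitude $w(N_a)^{-1/2}$, and undo step (a). This costs $\tilde O(A+E_k)$.

The operator $F_a^\dagger F_a$ commutes with permutations of slots $a+1,\dots,A$. It therefore preserves $\mathcal A_a$, where Eq. (7) bounds it by 128. Uniform amplification with $\eta=\sqrt{(A-a)/512}$ encodes $F_a/\sqrt{512}$ on $\mathcal A_a$. If $\eta\le1$, one flag rotation gives the same normalization.

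We combine these maps and their adjoints with Eq. (A1), applied to $\Omega V^\gamma\Omega$, using separate flags for each factor. By Eq. (C2), the normalization is $512^{k-1}Ag_k/k!$.

It remains to check that the encoded operator preserves antisymmetry. If $Y$ commutes with permutations of slots $a+2,\dots,A$, then $F_a^\dagger YF_a$ is a sum over coset representatives and commutes with permutations of slots $a+1,\dots,A$. So does the amplification factor $p(F_a^\dagger F_a)$. Descending from $a=k-1$ to $a=0$ shows that the encoded operator commutes with all permutations. It is Hermitian by construction.

The T count is $\tilde O(A^{3/2}+A^{1/2}N_q^{1/3}+N_q^{k-3/2})$. The middle term equals $(A^{3/2})^{1/3}(N_q^{1/2})^{2/3}$ and is bounded by the sum of the other two. ∎

## Appendix D: Proof of Result 4

### 1. Kinetic energy

For one nucleon with number operator $N$,

$$
\frac{p^2}{2m}=\frac{\hbar\omega}{4}\left(2N+3-\mathbf b\cdot\mathbf b-\mathbf b^\dagger\cdot\mathbf b^\dagger\right),\qquad
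\mathbf b\cdot\mathbf b=b_0^2-2b_+b_-.
$$

Its projection onto the model space has at most five explicit entries per row, each $O(\hbar\omega N_q^{1/3})$. The $A$ slots evolve independently. Sparse simulation therefore implements $e^{-i\hat V_1t}$ at cost $\tilde O(A\hbar\omega N_q^{1/3}|t|+A)$.

### 2. Coulomb interaction

Measure $r$ in relative oscillator lengths. Insert the expansion

$$
L_n^{l+1/2}=\sum_{i\le n}c_{n-i}L_i^l,\qquad c_j=4^{-j}\binom{2j}{j},
$$

into the radial integral. Laguerre orthogonality gives $\langle n'l|r^{-1}|nl\rangle=(YY^T)_{n'n}$, where $Y$ is lower triangular with

$$
Y_{ni}=c_{n-i}\left[\frac{n!\,(i+l)!}{i!\,\Gamma(n+l+3/2)}\right]^{1/2}.
$$

Triangularity makes this factorization exact in the truncated space.

For $i\le n$, the bracket is at most $\Gamma(n+l+1)/\Gamma(n+l+3/2)$. By log-convexity of $\Gamma$, this is at most $(n+l+1/2)^{-1/2}$. Since $c_j\le(j+1)^{-1/2}$ and $j\le n$, we obtain $Y_{n,n-j}=O((j+1)^{-3/4})$, uniformly in $n$ and $l$.

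A linear combination of weighted shifts by $j$ thus encodes $Y$ with normalization $O(E_2^{1/4})$. The weights are computed from $O(E_2)$ tabulated values of $\log\Gamma$. Together with steps (a) and (b), a proton-pair flag, and the selection of a pair, this encodes the Coulomb term. Its normalization is $O(A^2v_CN_q^{1/6})$ and its cost is $\tilde O(A+N_q^{1/3})$.

### 3. Combining the terms

Suppose that $e^{-iH_0t}$ costs $\tilde O(a|t|+c)$, and that $B$ has a block encoding with normalization $\alpha$ and cost bound $C\ge c$. By primitive 4, evolution under $H_0+B$ costs

$$
\tilde O\big((1+\alpha|t|)[C+c+a\min(|t|,1/\alpha)]\big)=\tilde O\big((a+\alpha C)|t|+C\big).
$$

Start from the kinetic energy and add the at most three forces in order of increasing $C$. For $V_2$ and $V_3$, use whichever of Results 1 and 3 has the smaller product $\alpha C$. The coefficient of $|t|$ is then the numerator of Eq. (8).

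Standard QPE uses logarithmically many controlled evolutions of total duration $O(1/\Delta E)$. The assumption on $\Delta E$ absorbs the terms independent of $t$. Reducing all simulation and synthesis errors to a total of $10^{-3}$ adds only logarithmic factors. The success probability is at least $8/\pi^2-2\times10^{-3}>0.8$. ∎

## Appendix E: Explicit gate counts

All costs in this appendix are Toffoli counts unless stated otherwise.

### 1. Elementary costs

We use 49-bit angles and apply rotations by addition into a phase-gradient register, at a cost of at most 48 [27]. Choosing $\kappa$ and $\kappa'$ within a factor $\sqrt2$ of their optima, or $\kappa=1$ for small tables, bounds the cost of a tabulated rotation by

$$
\rho(K)=17\sqrt K+49.
$$

If a register holds one of $K$ listed labels, unary iteration [28] over their binary prefix tree writes any function of the label at cost at most $K$. A relabeling costs $2K$. An unlisted label is assigned the output of a listed one, so later table addresses remain in range. We do not reuse label registers, and we include them in the walk reflection.

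For steps (a)–(c) we use the layered construction of Appendix A 2. For $K<2^{13}$, its two relabelings and $d+1$ layers cost at most

$$
R(K,d)=4K+(d+1)(13\sqrt K+70). \tag{E1}
$$

Writing $E=E_k$, the required transformations are as follows.

| Step | Copies | $K$ | $d$ |
|---|---|---|---|
| (a) | $3(k-1)$ | $\binom{E+2}{2}$ | $E+1$ |
| (b) | $\max(1,k-1)$ | $\binom{E+3}{3}$ | $\lfloor E/2\rfloor+1$ |
| (c), orbital, $k=3$ | 1 | $\sum_{l=0}^E(2l+1)(E+1-l)^2$ | $E+1$ |
| (c), spin, $k\ge2$ | 1 | $2^k(E+1)^2$ | $2^k$ |
| (c), isospin, $k\ge2$ | 1 | $2^k$ | $k$ |

### 2. Loading the channel matrices

Each channel stores the $d_\gamma+1$ states $|u_x\rangle$ and $|v\rangle$. Define

$$
D_p=\sum_\gamma(d_\gamma+1)^p,\qquad
q=\lceil\log_2\max_\gamma d_\gamma\rceil,\qquad
u=\lceil\log_2(D_2+1)\rceil.
$$

At height $h=1,\dots,q$ in the preparation tree there are at most $D_2/2^h+D_1$ angles. A contiguous address is formed by one channel lookup and $q+1$ controlled additions of $u$ bits. Computing and erasing it costs at most $2D_0+4u(q+1)$. Including the relabeling, step (d) costs at most

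$$
2D_1+41.1\sqrt{D_2}+q\left[17\sqrt{D_1}+49+2D_0+4u(q+1)\right]. \tag{E2}
$$

For $k=1$, there are $E+1$ channels with $d_\gamma\le\lfloor E/2\rfloor+1$. For $k=2$, antisymmetry fixes the pair isospin. This leaves at most $6(E+2)$ channels with $d_\gamma\le E+2$.

For $k=3$, we use channels $(J,\pi,T)$ and antisymmetry of the first pair. Counting the triangle conditions on $l_1,l_2,L$, the number of orbital multiplets is

$$
n_{L\pi}=\begin{cases}
(L+1)\binom{\lfloor(E-L)/2\rfloor+3}{3},&\pi=(-1)^L,\\[2pt]
L\binom{\lfloor(E-L-1)/2\rfloor+3}{3},&\pi=-(-1)^L,
\end{cases}
$$

with $n_{L\pi}=0$ for $L>E$. For $T=1/2$, the two spin doublets and the spin quartet give

$$
d_{J\pi}=2\sum_{L=J-1/2}^{J+1/2}n_{L\pi}+\sum_{L=|J-3/2|}^{J+3/2}n_{L\pi}.
$$

The $T=3/2$ blocks are no larger. At $E=12$ there are 27 nonempty pairs $(J,\pi)$, with

$$
\max d_{J\pi}=1108,\qquad \sum d_{J\pi}=14\,196,\qquad \sum d_{J\pi}^2=10\,750\,292.
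$$

Thus $D_0\le54$, $D_1\le28\,446$, and $D_2\le21\,557\,422$, and we may take $q=11$ and $u=25$.

### 3. The complete walk

Equations (E1) and (E2) give the following bounds, rounded upward.

| $e_{\max}$ | $k$ | (a) | (b) | (c) | (d) | Cost of $G_k$ |
|---|---|---|---|---|---|---|
| 9 | 1 | — | 2,460 | — | 1,940 | 4,400 |
| 9 | 2 | 17,240 | 11,310 | 8,900 | 22,130 | 59,580 |
| 4 | 1 | — | 730 | — | 850 | 1,580 |
| 4 | 2 | 5,260 | 2,090 | 3,120 | 8,290 | 18,760 |
| 4 | 3 | 18,490 | 9,200 | 47,550 | 294,190 | 369,430 |

We select $k$ with probability $\binom Akf_k/\Lambda$ and control only $Z_k$ on this choice. The resulting encoding $U$ is self-inverse. The walk $(2\Pi-1)U$ then has eigenphases $\pm\arccos(E_j/\Lambda)$ for the eigenenergies $E_j$ [28]. To control the walk, it suffices to control the $Z_k$ and the reflection.

A slot has at most 17 qubits. Routing up to three nucleons in and out costs at most $108A$, and the model-space tests cost at most $42A$.

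For $A\le256$, preparing and unpreparing the three indices costs at most $6\sum_{j=0}^7\rho(2^j)<6100$. The selection of $k$ and the controlled $Z_k$ cost less than 2000, and the reflection tests fewer than 3000 ancillas. A controlled walk step therefore has T count at most

$$
4\left[2\sum_k\operatorname{cost}(G_k)+150A+2\times10^4\right],
$$

which gives the entries of Table II.

Each step contains fewer than 500 rotations, each with error at most $\pi2^{-49}$. Over $2^{28}$ steps, their total error is below $7.5\times10^{-4}$. The rest of the $10^{-3}$ budget covers the phase-gradient state and the inverse Fourier transform. These are needed only once and do not affect the quoted digits.

## References

1. D. W. Berry, C. Gidney, M. Motta, J. R. McClean, and R. Babbush, Quantum **3**, 208 (2019).
2. Y. Su, D. W. Berry, N. Wiebe, N. Rubin, and R. Babbush, PRX Quantum **2**, 040332 (2021).
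3. T. N. Georges *et al.*, arXiv:2408.03145.
4. J. D. Watson *et al.*, arXiv:2312.05344.
5. L. Spagnoli, C. Lissoni, and A. Roggero, arXiv:2507.22814.
6. *Quantum simulation of atomic nuclei with near-optimal algorithms*, arXiv:2612.46835.
7. S. Yoshida, A. Baroni, T. Miyagi, and E. Rrapaj, *Nuclear Many-Body Systems as Benchmarks for Quantum Computing*, arXiv:2607.08047.
8. J. Benstead *et al.*, *Fault-tolerant quantum algorithms for simulating atomic nuclei*, arXiv:2607.21563.
9. I. Talmi, Helv. Phys. Acta **25**, 185 (1952); M. Moshinsky, Nucl. Phys. **13**, 104 (1959).
10. P. Navrátil, G. P. Kamuntavičius, and B. R. Barrett, Phys. Rev. C **61**, 044001 (2000).
11. T. Miyagi, Eur. Phys. J. A **59**, 150 (2023).
12. J. Ma, K. J. Joven, and Y. Liu, arXiv:2609.11153.
13. I. Kerenidis and A. Prakash, arXiv:1603.08675.
14. B. D. Clader *et al.*, arXiv:2206.03505.
15. D. Bacon, I. L. Chuang, and A. W. Harrow, Phys. Rev. Lett. **97**, 170502 (2006).
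16. V. Iyer, S. Jain, S. Jordan, and R. Somma, arXiv:2602.15180.
17. *Efficient Quantum Hahn and Jacobi Transforms via Clebsch-Gordan Coupling*, arXiv:2612.37284.
18. J. Courtney, arXiv:2604.19319.
19. G. H. Low, V. Kliuchnikov, and L. Schaeffer, Quantum **8**, 1375 (2024).
20. A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.
21. G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).
22. G. H. Low and N. Wiebe, arXiv:1805.00675.
23. G. H. Low, arXiv:1807.03967.
24. W. R. Clements *et al.*, Optica **3**, 1460 (2016); for its use with lookups, see D. W. Berry *et al.*, PRX Quantum **6**, 020327 (2025).
25. D. Gosset, R. Kothari, and K. Wu, arXiv:2411.04790.
26. T. Li, F. Ou, X. Wang, P. Yao, P. Yuan, and S. Zhang, arXiv:2607.28260.
27. C. Gidney, Quantum **2**, 74 (2018).
28. R. Babbush *et al.*, Phys. Rev. X **8**, 041015 (2018).
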